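\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\newcommand{\sla}[1]{\rlap/#1}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{{\cal F}}
\begin{document}

\title{Heavy baryon currents in QCD sum rules at
next-to-next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the perturbative term of the two-point sum rules for ground state
$\Lambda$-type and $\Sigma$-type baryons to order $\alpha_s^2$ in Heavy Quark
Effective Theory, for an arbitrary mixture of the two interpolating currents.
This four-loop result is obtained in closed form. Color algebra reduces the
baryon correlator to known meson correlators and one abelian three-body term.
Conformal symmetry reduces that term to a static problem on a sphere. The
known order $\alpha_s$ corrections and the two-loop anomalous dimensions of
all four currents are reproduced. For three light flavors the coefficients of
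$(\alpha_s/\pi)^2$ in the spectral densities are $256.0$ and $165.4$ for the
$\Lambda$-type currents, and $163.7$ and $141.1$ for the $\Sigma$-type
currents. At the energies used in the sum rules these terms exceed the first
order corrections. The relative normalization of the two currents is much
more stable.
\end{abstract}
\pacs{14.20.-c, 12.39.Hg, 11.55.Hx, 12.38.Bx}
\maketitle

\section{Introduction}
\label{sec1}

In the Heavy Quark Effective Theory (HQET) \cite{HQET} a heavy baryon consists
of light degrees of freedom bound to a static color source. Its binding energy
and its couplings to local currents can be estimated from QCD sum rules
\cite{SVZ,Shuryak,GY}. The couplings in turn normalize the sum rules for form
factors, so the two-point correlator enters nearly every application of the
method.

Each ground state baryon has two interpolating currents without derivatives,
\begin{equation}
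j_i=\epsilon_{abc}\,(q_1^{aT}C\,\Gamma_i\,\tau\,q_2^b)\,\Gamma'h_v^c,
\qquad i=1,2 .
\end{equation}
The flavor matrix $\tau$ and the heavy quark spin matrix $\Gamma'$ do not
affect the radiative corrections. The light quark matrices are
\begin{equation}
\label{list}
\Gamma=\{\gamma_5,\;\gamma_5\sla v,\;\gamma_\perp^\mu,\;
\gamma_\perp^\mu\sla v\}
\quad\mbox{for}\quad\{\Lambda_1,\Lambda_2,\Sigma_1,\Sigma_2\}.
\end{equation}
Lists of four entries in braces will always be in this order.

Wang and Huang \cite{WH} studied the general current $j=a\,j_1+b\,j_2$ at
leading order in $\alpha_s$. There the two currents have the same perturbative
correlator, and the perturbative term is proportional to $a^2+b^2$. Radiative
corrections remove this degeneracy. Groote, K\"orner and Yakovlev calculated
the two-loop anomalous dimensions \cite{GKY1} and the order $\alpha_s$
corrections to the diagonal \cite{GKY2} and non-diagonal \cite{GKY3}
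correlators. Results of the same order exist for finite heavy quark mass
\cite{GKP}. The first correction is as large as the leading term, which makes
the next one important. The heavy meson correlator is known to order
$\alpha_s^2$ \cite{CzM,CG} and even $\alpha_s^3$ \cite{Grozin}. To our
knowledge, the complete baryon correlators have remained at order $\alpha_s$.

Here we obtain the complete order $\alpha_s^2$ perturbative term for all four
currents. Besides the published meson correlators we use two known ideas. One
is the color algebra behind non-abelian exponentiation \cite{expo,ADS}. The
other is the description of a Wilson line as a static charge in radial
quantization, which has been used to find anomalous dimensions \cite{radial}.
We show that in our problem the interaction energy of the charges, kept to
first order in $\ep=(4-d)/2$, also fixes the finite part of the correlator. No
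four-loop integral then has to be evaluated.

In Sec.~\ref{sec2} we derive the correlators and the sum rules. The main
result is Eq.~(\ref{main}). Sec.~\ref{sec3} contains checks, numerical values
and conclusions.

\section{Two-point correlators}
\label{sec2}

We use Euclidean space, $n_f$ massless quarks, the $\overline{\rm MS}$ scheme
and an anticommuting $\gamma_5$, which then drops out. Chirality forbids a
perturbative term in $\langle j_1\bar j_2\rangle$. Let $G$ be a diagonal
perturbative correlator between the points $0$ and $y=vt$, divided by its free
value. With $a_s=\alpha_s(\mu)/4\pi$, $L=\ln(\mu te^{\gamma_E}/2)$ and
$\beta_0=11-2n_f/3$, the renormalization group gives
\begin{equation}
\label{rg}
\ln G=a_s(g_1-2\gamma_1L)
+a_s^2\left[g_2+2(\beta_0g_1-\gamma_2)L-2\beta_0\gamma_1L^2\right],
\end{equation}
where $\gamma=\gamma_1a_s+\gamma_2a_s^2$ is the anomalous dimension of the
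current. The labels $hl$ and $ll$ will denote the same quantities for the
heavy-light current and for the non-singlet light current $\bar q_1\Gamma q_2$.
The coefficients of $C_F^2$ in $g_2$ and $\gamma_2$ are called $g_F$ and
$\gamma_F$. We write $\zeta_n=\zeta(n)$.

\subsection{Color structure}
\label{ssec1}

Let the three valence lines carry arbitrary representations, with generators
${\bf T}_1,{\bf T}_2,{\bf T}_3$ coupled to a singlet. Line 3 is the heavy
quark. On the singlet ${\bf T}_1+{\bf T}_2+{\bf T}_3=0$. Hence every
$C_{ij}={\bf T}_i\cdot{\bf T}_j$ is a number, and all of them are linear
combinations of $C_{11}$, $C_{22}$ and $C_{12}$.

Diagrams with one gluon, with or without a self-energy insertion, are linear
in the $C_{ij}$. In a diagram with two gluons attached to the valence lines,
reordering the generators gives $C_{ij}C_{kl}$ plus terms of the form
$f^{abc}T_i^aT_j^bT_k^c$. The three-gluon vertex gives terms of the latter
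form only. If two of the lines coincide, such a term is a multiple of $C_A$
times one of the $C_{ij}$. If all three differ, it vanishes, because the two
terms of $f^{abc}T_1^aT_2^b(T_1^c+T_2^c)$ cancel. Through order $a_s^2$,
therefore, $\ln G$ is a linear form in the $C_{ij}$ plus a quadratic form, and
the quadratic form is that of an abelian theory without quark loops.

Now put $C_{11}=C_{22}=C_F$ and $C_{12}=xC_F$. At $x=-1$ the heavy line is
neutral and $G=G^{ll}$. At $x=0$ the abelian correlator factorizes into two
heavy-light correlators. The linear terms add in the same way, so
$G=(G^{hl})^2$. A quadratic polynomial with these two values has the form
\begin{equation}
\label{interp}
\ln G(x)=2(1+x)\ln G^{hl}-x\ln G^{ll}+x(1+x)\,C_F^2\,a_s^2\,\Delta .
\end{equation}
This holds for the bare correlators and is preserved by minimal subtraction.
The baryon has $x=-1/2$ and $C_F=4/3$, so
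\begin{equation}
\label{fact}
G=G^{hl}\sqrt{G^{ll}}\,\left(1-\frac49\,a_s^2\,\Delta\right)+O(a_s^3).
\end{equation}

It remains to find $\Delta$, and for this the slope at $x=0$ is enough. In the
abelian theory, with $C_F=1$, write
$\partial_x\ln G|_{x=0}=X_1a_s+X_2a_s^2$ at $L=0$. Then at $L=0$
\begin{equation}
\label{Delta}
\Delta=X_2+g_F^{ll}-2g_F^{hl}.
\end{equation}
The slope describes the exchange of a single photon between two otherwise
independent heavy-light systems.

\subsection{Reduction to the end points}
\label{ssec2}

Let $W[A]$ be the quark propagator from $0$ to $y$ in an abelian field $A$,
multiplied by the Wilson line of opposite charge. The abelian correlator is
$\langle W[A_1]\otimes W[A_2]\rangle$. The fields are gaussian, with
$\langle A_1A_1\rangle=\langle A_2A_2\rangle=g^2D$ and
$\langle A_1A_2\rangle=xg^2D$. Here $g$ is the bare coupling and $D$ is the
photon propagator. The Dirac matrix
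$J_\mu(z)=-i\langle W\rangle^{-1}\langle\delta W/\delta A_\mu(z)\rangle$ is
the total current of one heavy-light system. It is finite and conserved. If
$\cF_{\alpha\beta}$ is the Maxwell field generated by $J$, then
\begin{equation}
\label{slope}
\partial_x\ln G\big|_{x=0}
=-g^2\!\int\! d^dz\,d^dz'\,D(z-z')\,J_\mu(z)\otimes J_\mu(z')
=-\frac{g^2}{2}\int\! d^dz\;\cF_{\alpha\beta}\otimes\cF_{\alpha\beta}.
\end{equation}
A tensor product stands for its eigenvalue on the structure $\Gamma$.

For $r=|z|\ll t$ we apply the operator product expansion to the field at $z$
and the heavy-light current at the origin. The leading operator is that
current itself, and its correlator cancels against $\langle W\rangle^{-1}$.
Up to powers of $r/t$, the field is thus the one found for $t=\infty$. By
dimensional analysis its angular integral has the form
\begin{equation}
\label{Edef}
\frac{g^2}{2}\,r^d\!\int\! d\Omega\;\cF_{\alpha\beta}\otimes\cF_{\alpha\beta}
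=\sum_kE_k(\ep)\,\hat a(r)^k,\qquad
\hat a(r)=\frac{g^2\,\Gamma(1-\ep)}{16\pi^{d/2}}\,r^{2\ep}.
\end{equation}

Poles in Eq.~(\ref{slope}) come only from the two end points. The integral
converges at infinity, and the linear divergence along the Wilson line gives
no pole at $d=4$. Define $\varrho=t|z|/|z-y|$, take a small number $\eta$, and
divide space into three regions.

The region $\varrho<\eta t$ surrounds the origin. Up to terms that vanish with
$\eta$, it contributes at order $k$
\begin{equation}
-E_k(\ep)\int_0^{\eta t}\frac{dr}{r}\,\hat a(r)^k
=-\hat a(t)^k\left[\frac{E_k(\ep)}{2k\ep}+E_k(0)\ln\eta\right]+O(\ep).
\end{equation}
The region $\varrho>t/\eta$ is its mirror image around $y$ and gives the same.

In the middle region we may set $d=4$, where the abelian theory without quark
loops is conformal. Consider the special conformal transformation that fixes
$0$ and sends $y$ to infinity. It maps the Wilson line to a ray, and it maps
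$z$ to a point at radius $\varrho$. The integrand is invariant, so
Eq.~(\ref{Edef}) holds throughout this region with $r$ replaced by $\varrho$.
The contribution is $2E_k(0)\hat a^k\ln\eta$, with no additional constant.

The logarithms of $\eta$ cancel in the sum, and we obtain
\begin{equation}
\label{endpoint}
\partial_x\ln G_{\rm bare}\big|_{x=0}
=-\sum_k\frac{E_k(\ep)}{k\ep}\,\hat a(t)^k+O(\ep).
\end{equation}
Since $\hat a(t)=a_se^{2\ep L}[1+O(\ep^2)]$, minimal subtraction gives
\begin{equation}
\label{XE}
\partial_x\gamma_k\big|_{x=0}=E_k(0),\qquad X_k=-\frac1k\,E_k'(0).
\end{equation}

\subsection{Interaction energy on the sphere}
\label{ssec3}

Put $z=e^sn$ with $n^2=1$, and let $\nu=d-2$. From now on
$\langle\cdots\rangle$ is the average over the unit sphere, whose area is
$\Omega$. Note that $g^2r^{2\ep}/\Omega=4\nu\hat a$. We split the current into
radial and tangential parts, $\Omega r^{d-1}J_\mu=\rho\,n_\mu+I_\mu$.

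In the Coulomb gauge on the sphere, Maxwell's equations are
\begin{equation}
\label{maxwell}
-\nabla^2A_s=e^{2\ep s}\rho/\Omega,\qquad
[\Delta_H-\partial_s(\partial_s-2\ep)]A=e^{2\ep s}I^T/\Omega .
\end{equation}
Here $\Delta_H$ is the Hodge Laplacian and $I^T$ is the divergence-free part
of $I$. Every term of $A$ is proportional to some $e^{2k\ep s}$, and the cross
term $\nabla A_s\cdot\partial_sA$ in Eq.~(\ref{Edef}) integrates to zero.
Derivatives with respect to $s$ therefore matter only at order $\ep^2$, and
\begin{equation}
\label{energy}
\sum_kE_k\hat a^k=4\nu\hat a\,
\big\langle\rho\otimes(-\nabla^2)^{-1}\rho
+I^T_\mu\otimes(\Delta_H^{-1}I^T)_\mu\big\rangle+O(\ep^2).
\end{equation}

\subsubsection{First order}

For $t=\infty$ the outgoing quark has zero momentum, and its current is
$\gamma_\mu\sla z/(\Omega r^d)$. Including the Wilson line, we have
\begin{equation}
\rho^{(0)}=1-\Omega\,\delta(n,v)=-\sum_{l\ge1}N_lP_l(n\cdot v),\qquad
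I^{(0)}_\mu=\gamma_{\mu\alpha}n_\alpha ,
\end{equation}
with $\gamma_{\mu\alpha}=[\gamma_\mu,\gamma_\alpha]/2$. The zonal harmonics
are normalized by $P_l(1)=1$. The eigenvalues of $-\nabla^2$ and their
multiplicities are
\begin{equation}
\lambda_l=l(l+\nu),\qquad N_l=\frac{(2l+\nu)\Gamma(l+\nu)}{\Gamma(\nu+1)\,l!}.
\end{equation}
The current $I^{(0)}$ is a Killing vector, on which $\Delta_H=2\nu$. The
electric and magnetic potentials in Eq.~(\ref{energy}) are thus $\hat aU$ and
$2\hat aI^{(0)}$, where $U=-4\nu\sum_{l\ge1}N_lP_l/\lambda_l$. It follows that
\begin{equation}
\label{E1}
E_1=4\nu Z_1+\frac{2\sigma}{d},\qquad
Z_k=\sum_{l\ge1}\frac{N_l}{\lambda_l^k},\qquad
\sigma=\gamma_{\alpha\beta}\otimes\gamma_{\alpha\beta}.
\end{equation}

The sums $Z_k$ follow from the resolvent. Put $m^2=u(\nu-u)$. For $\nu<1$,
partial fractions turn $\sum_{l\ge0}N_l/(\lambda_l+m^2)$ into
$[B(u,1-\nu)+B(\nu-u,1-\nu)]/\nu$, where $B$ is the beta function. Continuing
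in $\nu$,
\begin{equation}
1+Z_1m^2-Z_2m^4+Z_3m^6-\cdots
=\frac{\Gamma(1+u)\Gamma(1+\nu-u)}{\Gamma(1+\nu)}\,
\frac{\cos\pi(\nu/2-u)}{\cos(\pi\nu/2)} .
\end{equation}
If the right side is $\sum f_ku^k$, then $\nu Z_1=f_1$ and
$\nu^3Z_3=f_3+2f_2/\nu+2f_1/\nu^2$. To first order in $\ep$ the right side is
\[
(1-u)\Big(1-\frac u2\Big)\pi u\cot\pi u\,
\Big(1-2\ep\Big[\psi(3-u)-\psi(3)+\frac\pi2\tan\pi u\Big]\Big),
\]
which gives
\begin{equation}
\label{Z}
\nu Z_1=-\frac32-\ep\Big(4\zeta_2+\frac52\Big),\qquad
\nu^3Z_3=\zeta_2-\frac14-\ep\Big(8\zeta_4+\zeta_3-5\zeta_2+\frac34\Big).
\end{equation}

\subsubsection{Second order}

Either of the two currents can receive a one-loop correction, so
\begin{equation}
\hat aE_2=2\,\langle\delta\rho\;U+2\,\delta I_\mu\otimes I^{(0)}_\mu\rangle .
\end{equation}
We use the Feynman gauge for the loop. The self-energies of the Wilson line
and of the zero-momentum quark are scaleless. Two contributions remain.

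{\it (a) Both ends of the photon on the quark.} The vertex correction with
quark momenta $p$ and $0$ is
\begin{equation}
g^2\!\int\!\frac{d^dk}{(2\pi)^d}\,
\frac{\gamma_\alpha\sla k\gamma_\mu(\sla k+\sla p)\gamma_\alpha}{k^4(k+p)^2}
=(1-\ep)\,{\cal B}\left[(1-\ep)\gamma_\mu
+\ep\,\frac{\sla p\gamma_\mu\sla p}{p^2}\right],\qquad
{\cal B}=\frac{g^2\,\Gamma(\ep)\Gamma^2(1-\ep)}
{(4\pi)^{d/2}\Gamma(2-2\ep)(p^2)^\ep}.
\end{equation}
The adjacent propagator is multiplied by $1-(1-\ep){\cal B}$. The longitudinal
current is then unchanged, and the transverse one is multiplied by
$1-2\ep(1-\ep){\cal B}$. In the Fourier transform of $p_\alpha/p^2$, an extra
factor $(p^2)^{-\ep}$ becomes
$(r^2/4)^\ep\,\Gamma(2-2\ep)/[\Gamma(2-\ep)\Gamma(1+\ep)]$. Hence
$\delta\rho=0$ and $\delta I=-2\hat aI^{(0)}$ for any $d$. The contribution to
$E_2$ is $-8\sigma/d$.

{\it (b) The photon joins the quark to its own Wilson line.} The field of the
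line is generated by the conserved projection of its current. This is the line
current plus an isotropic radial current from the origin, namely $\rho^{(0)}$.
Up to a gauge transformation, the quark therefore moves in the potential
$\hat aU$.

Introduce the angular Dirac operator $K=z\cdot\partial-\sla z\,\sla\partial$.
It is hermitian on the sphere and satisfies $K(K+\nu)=-\nabla^2$. Write the
wave leaving the origin as $\sla n\,r^{1-d}f_+/\Omega$ and the outgoing wave
as $f_-^\dagger$. The Dirac equations and their first order solutions are
\begin{equation}
(\pm\partial_s+K+\hat aU)f_\pm=0,\qquad f_\pm=1-\hat a\,(K\pm2\ep)^{-1}U .
\end{equation}
No homogeneous solution can be added, since the correction must scale as
$r^{2\ep}$. The quark density is $f_-^\dagger f_+$, and
$I_\mu=f_-^\dagger I^{(0)}_\mu f_+$.

The electric part of $E_2$ is
\begin{equation}
-2\sum_\pm\langle U(K\pm2\ep)^{-1}U\rangle=-64\nu^3Z_3+O(\ep^2).
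\end{equation}
Here we used $K^{-1}=(K+\nu)/\lambda_l$ on harmonics of degree $l$, together
with $\langle P_lKP_l\rangle=0$ and $\langle P_l^2\rangle=1/N_l$.

For the magnetic part define $Q(n)=I^{(0)}_\mu\otimes I^{(0)}_\mu-\sigma/d$,
which is a hermitian harmonic of degree two. Acting with $K$ on the first
factor gives $KQ=-d\,Q$. Since $\langle U\rangle=0$ and
$\langle UQ\rangle=-2\nu Q(v)/d$, the magnetic part is
\begin{equation}
-4\sum_\pm\langle U(K\pm2\ep)^{-1}Q\rangle=-\frac{16\nu}{d^2}\,Q(v)+O(\ep^2).
\end{equation}
Altogether,
\begin{equation}
\label{E2}
E_2=-64\nu^3Z_3-\frac{8\sigma}{d}-\frac{16\nu}{d^2}\,Q(v)+O(\ep^2).
\end{equation}

For fixed $\alpha\ne\beta$, the product
$\gamma_{\alpha\beta}\otimes\gamma_{\alpha\beta}$ acts on the diquark as
$\Gamma\to-\gamma_{\alpha\beta}\Gamma\gamma_{\alpha\beta}$. It equals $+1$ if
$\Gamma$ commutes with $\gamma_{\alpha\beta}$, and $-1$ otherwise. In
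particular, the structures (\ref{list}) do not mix in $d$ dimensions. Counting
the signs gives
\begin{align}
\sigma&=\{d(d-1),\;(d-1)(d-4),\;(d-1)(d-4),\;(d-4)^2-d\},\nonumber\\
Q(v)&=\frac{2\nu}{d}\,\{0,\;1-d,\;1,\;4-d\}.
\end{align}
Eqs.~(\ref{XE}), (\ref{Z}) and (\ref{E2}) now yield
\begin{align}
E_2(0)&=-64\zeta_2+\{-8,\;22,\;14,\;24\},\label{E20}\\
X_2&=-256\zeta_4-32\zeta_3+160\zeta_2
-\Big\{32,\;\frac{53}2,\;\frac{61}2,\;22\Big\}.\label{X2}
\end{align}

\subsection{Meson correlators}
\label{ssec4}

\subsubsection{Published input}

The logarithm of the heavy-light correlator in Eq.~(32) of Ref.~\cite{CG} has
the coefficients
\begin{align}
g_1^{hl}&=8C_F(1+\zeta_2),\qquad
g_F^{hl}=-64\zeta_4-8\zeta_3+40\zeta_2-\frac{103}8,\nonumber\\
g_2^{hl}&=C_F^2\,g_F^{hl}
+C_FC_A\Big(\frac{6413}{72}-16\zeta_4-104\zeta_3-\frac{10}9\zeta_2\Big)
+C_FT_Fn_f\Big(32\zeta_3+\frac{32}9\zeta_2-\frac{589}{18}\Big).
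\label{hl}
\end{align}
The light correlators for $SU(3)$ are given in Eqs.~(26)--(28) of
Ref.~\cite{ChM}. In the notation used there, the vector components along and
transverse to $v$ are $\widetilde C^v\mp2\widetilde D^v$. Taking logarithms,
\begin{align}
g_1^{ll}&=\Big\{\frac83,\;4,\;4,\;8\Big\},\nonumber\\
g_2^{ll}&=\Big\{\frac{785}9,\frac{508}3,140,\frac{4439}{27}\Big\}
-\zeta_3\Big\{312,176,176,\frac{1144}9\Big\}
+n_f\Big(\frac{32}3\zeta_3
-\Big\{\frac{46}9,\frac{32}3,\frac{80}9,\frac{886}{81}\Big\}\Big).
\label{ll}
\end{align}
The anomalous dimensions are \cite{anom} $\gamma_1^{hl}=-3C_F$,
$\gamma_1^{ll}=C_F\{-6,0,0,2\}$ and
\begin{align}
\gamma_2^{hl}&=-\frac{254}9-\frac{112}9\zeta_2+\frac{20}9n_f,&
\gamma_F^{hl}&=\frac52-16\zeta_2,\nonumber\\
\gamma_2^{ll}&=\Big\{-\frac{404}3+\frac{40}9n_f,\;0,\;0,\;
\frac{724}9-\frac{104}{27}n_f\Big\},&
\gamma_F^{ll}&=\{-3,0,0,-19\}.
\label{gam}
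\end{align}

We also need $g_F^{ll}$. The abelian parts of the normalized scalar and vector
spectral densities, at $\mu$ equal to the invariant mass, are
\cite{SV,Gracey}
\begin{equation}
R^S=1+17a_s+\Big(\frac{691}4-36\zeta_3-36\zeta_2\Big)a_s^2,\qquad
R^V=1+3a_s-\frac32a_s^2 .
\end{equation}
In the abelian theory these densities are pure powers of the invariant mass.
Their Fourier transforms at $L=0$ are
$G^{ll}=R\,e^{2\gamma_E\gamma}\Gamma(3+\gamma)\Gamma(2+\gamma)/2$, so that
\begin{equation}
\label{gSV}
g_F^S=-\frac{79}4-36\zeta_3,\qquad g_F^V=-6 .
\end{equation}

\subsubsection{Abelian part of the tensor correlator}

The coefficient $g_F^T$ is needed only for $\Sigma_2$. The three-loop tensor
correlator was first calculated in Ref.~\cite{Gracey}. We derive its abelian
part here from Eq.~(\ref{gSV}).

Set $x=-1$, so that there is no Wilson line. Differentiating $\ln G$ with
respect to $g^2$ inserts the integral of the squared field strength. The
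argument of Sec.~\ref{ssec2} applies again, and the second order term of
$\ln G_{\rm bare}$ is $-E(\ep)\hat a(t)^2/2\ep+O(\ep)$.

By Eq.~(\ref{maxwell}), each photon propagator on the sphere is
$e^{\ep(s+s')}$ times a function of $|s-s'|$. A two-photon diagram thus
carries the factor $e^{4\ep\bar s}$, where $\bar s$ is the mean position of
its four vertices. Using $\bar s$ instead of the position of the insertion
changes $E$ only by $O(\ep^2)$, because at $\ep=0$ the summed integrand is
even under the inversion $s\to-s$. So $E$ is the ordinary two-photon energy
shift of the quarks on the sphere. Rotational invariance gives
\begin{equation}
E=c_0+c_2\,\sigma+\kappa\,\sigma_4,\qquad
\sigma_4=\sum_{\alpha<\beta<\lambda<\mu}
\gamma_{\alpha\beta\lambda\mu}\otimes\gamma_{\alpha\beta\lambda\mu},
\end{equation}
with coefficients independent of $\Gamma$. For $S$, $V$ and $T$ the
eigenvalues of $\sigma_4$ are $\binom d4$, $\binom d4-2\binom{d-1}3$ and
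$\binom d4-4\binom{d-2}3$. In the combination $3T+S-4V$ the three structures
give $0$, $16\ep$ and $8-64\ep/3$, to first order in $\ep$. Therefore
\begin{equation}
\label{comb}
3g_F^T+g_F^S-4g_F^V=-8c_2(0)-4\kappa'(0)+\frac{32}3\kappa(0).
\end{equation}

To find $\kappa$ we need the rank-four part of the quark Compton amplitude. A
transverse photon mode is a harmonic polynomial $e_\mu(z)$ of degree $l\ge1$,
with $z\cdot e=\partial\cdot e=0$ and $\langle e^2\rangle=1$. Its eigenvalue
is $\Delta_H=w^2-\ep^2$, where $w=l+\nu/2$, and its multiplicity is \cite{RO}
\begin{equation}
N_l^V=\frac{l(l+\nu)(2l+\nu)\Gamma(l+\nu-1)}{\Gamma(\nu)\,(l+1)!}.
\end{equation}
By Eq.~(\ref{maxwell}) its propagator at frequency $k$ is
$4\nu\hat a/(k^2+w^2)$. The vertex is $\sla e\,\sla z$, and on the unit sphere
\begin{equation}
K(\sla e\,\sla z)=-(l+d-1)\,\sla e\,\sla z-\sla\partial\sla e .
\end{equation}
The vertex is thus the sum of two eigenfunctions of $K$, both of rank two.
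With $p_\pm=w\pm d/2$, the part $-\sla\partial\sla e/2w$ has eigenvalue $p_-$
and the remainder has eigenvalue $-p_+$. Amplitudes with a Coulomb photon have
rank at most two and do not contribute.

For two transverse modes, $\langle\sla z\,\sla e'\sla e\,\sla z\rangle$ has no
rank-four part. The two intermediate states therefore give opposite rank-four
parts. By Gauss's theorem in the unit ball these are
\begin{equation}
\pm\frac{\langle de'\wedge de\rangle}{4w^2}
=\pm\frac{\langle n\wedge e'\wedge de\rangle}{2w}.
\end{equation}
For each set of four indices, the dual of $z\wedge de$ in those indices is
again a transverse mode of degree $l$. The sum over $e'$ can then be done by
completeness. Each component of $n\wedge de$ occurs in $d-3$ sets, and
$\langle|n\wedge de|^2\rangle=w^2-\ep^2$. The sum of squares over $e$, $e'$
and the $\binom d4$ sets is therefore $N_l^V(d-3)/4$, up to $O(\ep^2)$.

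We add the direct and crossed amplitudes on each line, and include the factor
$-1/2$ of a two-photon energy shift. This gives
\begin{align}
\kappa&=-\frac{48\nu}{d(d-1)}\sum_{l\ge1}N_l^V\,{\cal I}_l,\nonumber\\
{\cal I}_l&=\int\frac{dk}{2\pi}\,\frac1{(k^2+w^2)^2}
\left[\frac{2p_-}{k^2+p_-^2}+\frac{2p_+}{k^2+p_+^2}\right]^2
=\frac1{w^3}\left[\frac2{p_+p_-}+\frac2P+\frac{2d^2}{P^2}
+\frac{d^4}{4P^3}\right],
\end{align}
where $P=4w^2-d^2/4$.

The mode $l=1$ is special because $p_-=0$. The first term in the integrand's
bracket becomes $2\pi\delta(k)$. Its square is the iteration of one-photon
exchange and cancels in $\ln G$. The rest is ${\cal I}_1=(119/54)(2/d)^5$, so
$N_1^V{\cal I}_1=119/288+119\ep/216$.

For the other modes put $m=l+1\ge3$, $M=m^2-1$ and $H_m=\sum_{i\le m}1/i$.
Then
\begin{align}
N_l^V{\cal I}_l&=t_m+\ep\Big[t_m\Big(2+\frac4m-2H_{m+1}\Big)+u_m\Big],\qquad
t_m=\frac3{m(m^2-4)}+\frac{2m}{M^2},\nonumber\\
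u_m&=\frac{8M}{m^3(m-2)(m+2)^2}+\frac{(2m-1)(M^2+8M+6)}{m^3M^3}-\frac4{mM^2}.
\end{align}
The series $\sum t_m$ telescopes. Partial fractions and summation by parts
give
\begin{align}
\sum t_m&=\frac{151}{288},&
\sum t_mH_{m+1}&=\frac38\zeta_2+\frac{1013}{1728},\nonumber\\
\sum\frac{t_m}m&=\frac14\zeta_2-\frac{155}{576},&
\sum u_m&=\frac{691}{288}-\frac14\zeta_2-\frac32\zeta_3 .
\end{align}
Hence $\sum_lN_l^V{\cal I}_l=15/16+\ep(7/4-3\zeta_3/2)$ and
\begin{equation}
\label{kappa}
\kappa=-\frac{15}2+\ep\Big(12\zeta_3-\frac{61}4\Big).
\end{equation}
Since $E(0)=\gamma_F^{ll}$, we have
$12c_2(0)+2\kappa(0)=\gamma_F^S-\gamma_F^V=-3$, so $c_2(0)=1$. The right side
of Eq.~(\ref{comb}) is then $-27-48\zeta_3$, and
\begin{equation}
\label{gT}
g_F^T=-\frac{125}{12}-4\zeta_3 .
\end{equation}

\subsection{Baryon correlators and mass sum rules}
\label{ssec5}

Inserting Eqs.~(\ref{X2}), (\ref{hl}), (\ref{gSV}) and (\ref{gT}) into
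Eq.~(\ref{Delta}), we find the three-body term at $L=0$,
\begin{equation}
\Delta=-128\zeta_4-16\zeta_3+80\zeta_2
-\Big\{26+36\zeta_3,\;\frac{27}4,\;\frac{43}4,\;\frac{20}3+4\zeta_3\Big\}.
\end{equation}
Eq.~(\ref{fact}) then gives the constants of the baryon correlators,
\begin{align}
g_1={}&\frac{32}3\zeta_2+\Big\{12,\;\frac{38}3,\;\frac{38}3,\;\frac{44}3\Big\},
\nonumber\\
g_2={}&-\frac{1088}9\zeta_4+\frac{280}9\zeta_2
-\frac{\zeta_3}9\,\{5068,\;4600,\;4600,\;4364\}
+\Big\{\frac{3497}9,\;\frac{7579}{18},\;\frac{2449}6,\;\frac{3767}9\Big\}
\nonumber\\
&+n_f\left(\frac{80}3\zeta_3+\frac{64}{27}\zeta_2
-\Big\{\frac{658}{27},\;\frac{733}{27},\;\frac{709}{27},\;
\frac{2210}{81}\Big\}\right).
\label{main}
\end{align}
The terms of Eq.~(\ref{interp}) linear in $L$ give in the same way
\begin{align}
\gamma_1&=\gamma_1^{hl}+\tfrac12\gamma_1^{ll}=-\{8,\;4,\;4,\;8/3\},\nonumber\\
\gamma_2&=\gamma_2^{hl}+\tfrac12\gamma_2^{ll}
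-\tfrac49\big[E_2(0)+\gamma_F^{ll}-2\gamma_F^{hl}\big]\nonumber\\
&=\frac19\Big(16\zeta_2+\{-796,\,-322,\,-290,\,108\}
+n_f\{40,\,20,\,20,\,8/3\}\Big).
\label{gamB}
\end{align}

As in Ref.~\cite{WH}, let $\omega$ be twice the residual energy, so that the
Borel parameter is $T=2/t$. The free spectral density is proportional to
$\omega^5$. Let $R(\omega)$ be the factor that corrects it. Under the inverse
Laplace transformation, a term $e^{uL}$ in $G$ becomes
$(\mu/\omega)^ue^{u\gamma_E}\Gamma(6)/\Gamma(6-u)$ in $R$. With
$\ell=\ln(\mu/\omega)$ this gives
\begin{align}
R&=1+a_s(r_1-2\gamma_1\ell)
+a_s^2\Big(r_2+2\big[(\beta_0-\gamma_1)r_1-\gamma_2\big]\ell
+2\gamma_1(\gamma_1-\beta_0)\ell^2\Big),\nonumber\\
r_1&=g_1-2\gamma_1H_5,\nonumber\\
r_2&=g_2+\tfrac12r_1^2+2(\beta_0g_1-\gamma_2)H_5-2\beta_0\gamma_1H_5^2
-2\gamma_1(\gamma_1-\beta_0)\,\psi'(6),
\label{R}
\end{align}
where $H_5=137/60$ and $\psi'(6)=\zeta_2-5269/3600$.

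Define the couplings of $j=a\,j_1+b\,j_2$ by
$\langle0|j|B(v)\rangle=F_B\,u(v)$, and let $\bar\Lambda_B$ be the binding
energy. In the normalization of Ref.~\cite{WH}, with continuum threshold
$\omega_c$, the sum rules are
\begin{align}
2F_\Lambda^2\,e^{-2\bar\Lambda_\Lambda/T}
&=\int_0^{\omega_c}\frac{d\omega\,\omega^5}{640\pi^4}\,e^{-\omega/T}
\big(a^2R_{\Lambda_1}+b^2R_{\Lambda_2}\big)+\mbox{condensate terms},
\nonumber\\
\frac23F_\Sigma^2\,e^{-2\bar\Lambda_\Sigma/T}
&=\int_0^{\omega_c}\frac{d\omega\,\omega^5}{640\pi^4}\,e^{-\omega/T}
\big(a^2R_{\Sigma_1}+b^2R_{\Sigma_2}\big)+\mbox{condensate terms}.
\label{sr}
\end{align}
For $R=1$ they reduce to the two-point sum rules of Ref.~\cite{WH}, where the
leading order condensate terms can be found.

\section{Numerical results and conclusions}
\label{sec3}

\subsection{Comparison with known results}

The calculation can be tested in five ways.

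First, Eq.~(\ref{R}) gives
$r_1=32\zeta_2/3+\{728/15,\,464/15,\,464/15,\,1208/45\}$. These are the order
$\alpha_s$ corrections of Ref.~\cite{GKY2}.

Second, Eqs.~(\ref{XE}) and (\ref{E1}) give
$X_1=16\zeta_2+\{14,13,13,10\}$. This equals $(2g_1^{hl}-g_1^{ll})/C_F$, as
Eq.~(\ref{interp}) requires. It tests the statement that the order $\ep$ term
of the energy determines the finite part of the correlator.

Third, the four anomalous dimensions (\ref{gamB}) agree with the diagrammatic
calculation of Ref.~\cite{GKY1}. This tests each of the three terms of
Eq.~(\ref{E2}) at $d=4$.

Fourth, the $\zeta_4$, $\zeta_3$ and $\zeta_2$ terms of $X_2$ are exactly four
times those of the three-loop coefficient $g_F^{hl}$, which was not used in
calculating $X_2$. This is the expected factor. At general $x$ each of the two
quarks feels the potential $(1+x)\hat aU$, so its second order effect has the
weight $2(1+x)^2$.

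Fifth, Eq.~(\ref{kappa}) implies $3\gamma_F^T+\gamma_F^S=8\kappa(0)=-60$. This
reproduces the known value $\gamma_F^T=-19$.

\subsection{Size of the corrections and mixing of the currents}

Table~\ref{tab1} gives the spectral densities for $n_f=3$. The thresholds used
in Ref.~\cite{WH} lie between $1.9$ and $3.3$ GeV, so we take
$\omega=\mu=2$ GeV and $\alpha_s=0.30$ as a reference point. There the second
order term exceeds the first order term for every current. It raises the
spectral density by $60\%$ to $90\%$ above its next-to-leading order value.

\begin{table}[htb]
\begin{tabular}{*{4}{@{\hspace{0.4cm}}c}}\hline\hline
current&$\alpha_s/\pi$&$(\alpha_s/\pi)^2$&$R$ at the reference point\\\hline
$\Lambda_1$&$16.52+4\ell$&$256.0+149.4\,\ell+17\,\ell^2$&$1+1.58+2.33$\\
$\Lambda_2$&$12.12+2\ell$&$165.4+82.1\,\ell+6.5\,\ell^2$&$1+1.16+1.51$\\
$\Sigma_1$&$12.12+2\ell$&$163.7+81.6\,\ell+6.5\,\ell^2$&$1+1.16+1.49$\\
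$\Sigma_2$&$11.10+4\ell/3$&$141.1+62.8\,\ell+3.9\,\ell^2$&$1+1.06+1.29$\\
\hline\hline
\end{tabular}
\caption{Coefficients of the correction factor $R$ for $n_f=3$, and its
successive terms at $\omega=\mu=2$ GeV with $\alpha_s=0.30$.}
\label{tab1}
\end{table}

The three-body term $\Delta$ contributes $\{2.7,\,0.9,\,1.0,\,1.0\}$ to the
coefficient of $(\alpha_s/\pi)^2$ in $G$ at $L=0$. The large numbers in the
table thus come mostly from the meson factors in Eq.~(\ref{fact}).

Since $R_1\ne R_2$, the perturbative term is no longer proportional to
$a^2+b^2$. The two currents also have different anomalous dimensions, so the
mixing angle $\tan\theta=b/a$ has a meaning only at a given $\mu$. A
combination that does not depend on $\mu$ is $j_1/\sqrt{R_1}+j_2/\sqrt{R_2}$,
with $R_i$ taken at a fixed energy. Its two parts have equal perturbative
weight at that energy, and at leading order it is the constituent quark type
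current, $\theta=\pi/4$. Its angle is given by $\tan\theta=\sqrt{R_1/R_2}$.
For $\mu=\omega$ and $n_f=3$,
\begin{equation}
\tan\theta_\Lambda=1+2.20\,\frac{\alpha_s}\pi
+16.2\Big(\frac{\alpha_s}\pi\Big)^2,\qquad
\tan\theta_\Sigma=1+0.51\,\frac{\alpha_s}\pi
+5.5\Big(\frac{\alpha_s}\pi\Big)^2 .
\end{equation}
Most of the correction cancels in this ratio. At the reference point the three
successive approximations are $\theta_\Lambda=45^\circ,\,50.4^\circ,\,53.6^\circ$
and $\theta_\Sigma=45^\circ,\,46.4^\circ,\,47.7^\circ$.

To summarize, we have obtained the order $\alpha_s^2$ perturbative term of the
ground state heavy baryon sum rules in closed form, for any mixture of the two
currents. At the usual thresholds the fixed order series for the spectral
density does not yet show convergence. Baryon couplings extracted at lower
orders therefore carry a perturbative uncertainty that the variation of $T$
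and $\omega_c$ does not reveal. The relative normalization of the two currents
is affected much less. We have not calculated the condensate coefficients or
the three-point correlators to the same order. For this reason we quote no new
values of the masses, couplings or Isgur-Wise functions.

\begin{thebibliography}{99}
\bibitem{HQET} N. Isgur and M. B. Wise, Phys. Lett. B {\bf 232}, 113 (1989);
E. Eichten and B. Hill, Phys. Lett. B {\bf 234}, 511 (1990);
M. Neubert, Phys. Rep. {\bf 245}, 259 (1994).
\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov,
Nucl. Phys. {\bf B147}, 385 (1979).
\bibitem{Shuryak} E. V. Shuryak, Nucl. Phys. {\bf B198}, 83 (1982).
\bibitem{GY} A. G. Grozin and O. I. Yakovlev,
Phys. Lett. B {\bf 285}, 254 (1992).
\bibitem{WH} D.-W. Wang and M.-Q. Huang, {\it Choice of heavy baryon currents
in QCD sum rules}, hep-ph/0302193.
\bibitem{GKY1} S. Groote, J. G. K\"orner and O. I. Yakovlev,
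Phys. Rev. D {\bf 54}, 3447 (1996).
\bibitem{GKY2} S. Groote, J. G. K\"orner and O. I. Yakovlev,
Phys. Rev. D {\bf 55}, 3016 (1997).
\bibitem{GKY3} S. Groote, J. G. K\"orner and O. I. Yakovlev,
Phys. Rev. D {\bf 56}, 3943 (1997).
\bibitem{GKP} S. Groote, J. G. K\"orner and A. A. Pivovarov, arXiv:0807.2148.
\bibitem{CzM} A. Czarnecki and K. Melnikov,
Phys. Rev. D {\bf 66}, 011502 (2002).
\bibitem{CG} K. G. Chetyrkin and A. G. Grozin, arXiv:2111.14571.
\bibitem{Grozin} A. G. Grozin, arXiv:2411.11080.
\bibitem{expo} J. G. M. Gatheral, Phys. Lett. B {\bf 133}, 90 (1983);
J. Frenkel and J. C. Taylor, Nucl. Phys. {\bf B246}, 231 (1984).
\bibitem{ADS} S. M. Aybat, L. J. Dixon and G. Sterman,
Phys. Rev. D {\bf 74}, 074004 (2006).
\bibitem{radial} A. V. Belitsky, A. S. Gorsky and G. P. Korchemsky,
hep-th/0304028; Y.-T. Chien, M. D. Schwartz, D. Simmons-Duffin and
I. W. Stewart, arXiv:1109.6010. The Coulomb gauge on the sphere is also used
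in {\it A Laplacian bootstrap for the soft anomalous dimension},
arXiv:2612.16883.
\bibitem{ChM} K. G. Chetyrkin and A. Maier, arXiv:1010.1145.
\bibitem{anom} X. Ji and M. J. Musolf, Phys. Lett. B {\bf 257}, 409 (1991);
D. J. Broadhurst and A. G. Grozin, Phys. Lett. B {\bf 267}, 105 (1991);
Phys. Rev. D {\bf 52}, 4082 (1995).
\bibitem{SV} K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov,
Phys. Lett. B {\bf 85}, 277 (1979); S. G. Gorishny, A. L. Kataev, S. A. Larin
and L. R. Surguladze, Mod. Phys. Lett. A {\bf 5}, 2703 (1990).
\bibitem{Gracey} J. A. Gracey, arXiv:0903.4623.
\bibitem{RO} M. A. Rubin and C. R. Ord\'o\~nez,
J. Math. Phys. {\bf 25}, 2888 (1984).
\end{thebibliography}

\end{document}
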